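\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage[margin=2.0cm]{geometry}
\usepackage{hyperref}

\def\lsp{\operatorname{span}}
\def\Prob{\operatorname{Prob}}
\def\KMS{\operatorname{KMS}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\AA{\mathcal{A}}
\def\TT{\mathcal{T}}
\def\Sol{\mathscr{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[KMS states of Toeplitz noncommutative solenoids]{The KMS states of Toeplitz noncommutative solenoids with arbitrary parameters}
\author{Claude}
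\date{Autonomous unpublished manuscript}
\subjclass{46L55 (primary); 46L30, 06F20 (secondary)}

\begin{abstract}
We determine the KMS states of the Toeplitz noncommutative solenoids of Brownlowe, Hawkins and Sims for every parameter and every real inverse temperature. The answer depends on an $N$-adic integer attached to the parameter. If this is irrational, as it is for almost every parameter, then there is exactly one KMS state at each nonnegative inverse temperature. If it is rational with denominator $Q$, then the extreme KMS states at a positive inverse temperature form a solenoid, on which the solenoid group acts transitively with stabiliser of order $Q$. Earlier results cover only parameters with $Q=1$. We deduce this from a complete description of the KMS states of the twisted Toeplitz algebra of any commutative LCM monoid, for any $2$-cocycle and any one-parameter subgroup of the gauge action. That description also settles the problem for solenoids of higher rank.
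\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the KMS states of the Toeplitz noncommutative solenoids of Brownlowe, Hawkins and Sims \cite{BHS} with no restriction on the parameter. We show that for almost every parameter there is only one KMS state at each nonnegative inverse temperature, and we find the exceptional parameters and all of their KMS states. The same method works in every rank, and indeed for the twisted Toeplitz algebra of any commutative monoid with least common multiples.

The noncommutative solenoids $\AA^\Sol_\theta$ of Latr\'emoli\`ere and Packer \cite{LP} are direct limits of rotation algebras. They are indexed by the compact group $\Xi_N$ of sequences $\theta=(\theta_j)$ in $\R/\Z$ with $N^2\theta_{j+1}=\theta_j$. Replacing one of the two unitary generators at each stage by an isometry gives the Toeplitz extension $\TT^\Sol_\theta$. Theorem~6.6 of \cite{BHS} asserts that, if the $\theta_j$ are nonzero, then the classical solenoid $\Sol$ acts freely and transitively on the extreme $\KMS_\beta$ states for $\beta>0$, and there is a unique $\KMS_0$ state. Afsar, an Huef, Raeburn and Sims observed that the proof needs $N^2\theta_{j+1}=\theta_j$ to hold in $\R$, and not only modulo $\Z$ \cite[Remark~2.2]{AaHRS}, and a corrigendum followed \cite{BHSc}. Assuming exact equality, they gave an explicit formula for the KMS states and extended it to higher rank \cite[Theorem~2.7]{AaHRS}. The parameters so covered lie on a single line in $\Xi_N$, which has Haar measure zero. Later, Afsar, Laca, Ramagge and Sehnem \cite{ALRS} found the KMS states of the Toeplitz algebra of $\N^k$ twisted by an arbitrary cocycle, and left direct limits of those algebras for further work. We know of no treatment of the remaining parameters.

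Our main result, Theorem~\ref{thm:main}, shows that the answer for these parameters is different. The integers $N^2\theta_{j+1}-\theta_j$ are the digits of an $N$-adic integer $J_\theta$. If $J_\theta$ is irrational, then there is a unique $\KMS_\beta$ state for each $\beta\ge0$. If $J_\theta$ is rational with denominator $Q$, then for $\beta>0$ the extreme boundary is the quotient of $\Sol$ by a cyclic subgroup of order $Q$. The $\KMS_0$ state is unique unless the sequence $\theta$ is periodic. So, for nonzero $\theta$, the conclusion of \cite[Theorem~6.6]{BHS} holds if and only if $J_\theta$ is an ordinary integer.

We obtain this from Theorem~\ref{thm:general}, which applies to every commutative LCM monoid $P$, every $2$-cocycle on the group $G=P-P$, and every dynamics given by a homomorphism $G\to\R$. It identifies the $\KMS_\beta$ states with the probability measures on the dual of a subgroup $Z_\beta\subseteq G$, and it determines $Z_\beta$ by an explicit square-summability condition. This contains the computations of $\KMS_\beta$ simplices in \cite{AaHRS} and \cite{ALRS}. It also removes the exactness hypothesis from \cite{AaHRS}, and covers direct limits of the algebras of \cite{ALRS}. In finite rank $Z_\beta$ is the same for all $\beta>0$. In infinite rank we show that it can run through any prescribed increasing family of subgroups of a countable abelian group.

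Some parts of this picture have precedents. Christensen \cite{Chr}, building on Neshveyev's description of KMS states on groupoid algebras \cite{Nes}, showed for a large class of groupoids that an abelian group acts freely and transitively on the extreme KMS states lying over an ergodic measure. Afsar, Larsen and Neshveyev \cite{ALN} characterised the gauge-invariant KMS states of Nica--Toeplitz algebras by subinvariance inequalities. Our summability condition resembles Kakutani's criterion for product measures \cite{Kak48}, and the finite Euler products that we use appear for $\N^k$ in \cite{ALRS}. What is new here is the exact determination of $Z_\beta$, and of the states themselves, for all of these monoids. We do not solve subinvariance relations along an inductive system, as is done in \cite{BHS, AaHRS}. Instead we construct central unitaries in a von Neumann algebra.

The paper is organised as follows. Section~\ref{sec:prelim} collects background. In Section~\ref{sec:statements} we realise $\TT^\Sol_\theta$ as a twisted Toeplitz algebra and state the two theorems. In Section~\ref{sec:energy} we compute the norms of certain functionals on the diagonal subalgebra; the key step is to approximate finite subsets of $P$ by sums of coprime elements. We prove Theorem~\ref{thm:general} in Section~\ref{sec:KMS}, and apply it to higher rank and to phase transitions in Section~\ref{sec:higher}. Section~\ref{sec:mainproof} contains the proof of Theorem~\ref{thm:main}.

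\section{Preliminaries}\label{sec:prelim}

We write $\Prob(X)$ for the Radon probability measures on a compact space $X$. If $Z$ is a discrete abelian group and $\mu\in\Prob(\widehat Z)$, we write $\hat\mu(z)=\int\eta(z)\,d\mu(\eta)$.

\subsection*{LCM monoids}
Let $G$ be a discrete abelian group, and let $P$ be a submonoid with $G=P-P$. Write $g\le h$ if $h-g\in P$, and put $P^*=P\cap(-P)$. We call $P$ an \emph{LCM monoid} if $G/P^*$ is a lattice under the induced order. We make no countability assumption. We write $g\vee h$ and $g\wedge h$ for any representatives in $G$ of the join and the meet.

Elements $p,q\in P$ are \emph{coprime} if $p\wedge q\in P^*$, and then $p\vee q=p+q$ modulo $P^*$. We use the following standard facts about lattice-ordered groups (see \cite{Dar}). The group $G/P^*$ is torsion-free. The elements $g\vee0$ and $(-g)\vee0$ are coprime, and their difference is $g$ modulo $P^*$. A sum of elements coprime to $q$ is coprime to $q$. Consequently, if $F\subseteq P$ is a finite set of pairwise coprime elements, then the map
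\[
\N^F\ni k\mapsto k\cdot F:=\sum_{f\in F}k_ff
\]
preserves joins modulo $P^*$.

\subsection*{Twisted Toeplitz algebras}
Let $\sigma:G\times G\to\T$ be a normalised $2$-cocycle. Then
\[
\rho(g,h):=\sigma(g,h)\overline{\sigma(h,g)}
\]
is a bicharacter, and a cocycle on an abelian group is a coboundary if and only if it is symmetric \cite[Proposition~3.2]{OPT}. The \emph{twisted Toeplitz algebra} $\TT=\TT(P,\sigma)$ is the universal $C^*$-algebra generated by isometries $v_p$, $p\in P$, whose range projections $e_p=v_pv_p^*$ are Nica covariant \cite{Nica} and which multiply according to $\sigma$:
\[
e_pe_q=e_{p\vee q}\qquad\text{and}\qquad v_pv_q=\sigma(p,q)v_{p+q}.
\]
With $p'=(p\vee q)-q$ and $q'=(p\vee q)-p$, which are coprime, these relations give
\begin{equation}\label{eq:relations}
v_pv_q=\rho(p,q)v_qv_p,\qquad v_pe_q=e_{p+q}v_p,\qquad v_q^*v_p\in\T\,v_{p'}v_{q'}^*.
\end{equation}
So the spaces $\TT_g:=\lsp\{v_pv_q^*:p-q=g\}$ satisfy $\TT_g\TT_h\subseteq\TT_{g+h}$ and $\TT_g^*=\TT_{-g}$, and they span a dense subalgebra. The space $\TT_0=\lsp\{e_p\}$ is a union of finite-dimensional commutative $C^*$-algebras. The representation $v_p\delta_q=\sigma(p,q)\delta_{p+q}$ on $\ell^2(P)$ shows that the projections $e_p$, for $p\in P/P^*$, are linearly independent.

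The \emph{gauge action} of $\widehat G$ is given by $\gamma_\chi(v_p)=\chi(p)v_p$. Averaging over it gives a conditional expectation $\Phi$ onto $\overline{\TT_0}$ that vanishes on $\TT_g$ for $g\ne0$. The twisted group algebra $C^*(G,\sigma)$ is the quotient of $\TT$ in which the $v_p$ become the canonical unitaries.

\subsection*{KMS states}
A homomorphism $c:G\to\R$ determines a dynamics $\alpha$ on $\TT$ by $\alpha_t(v_p)=e^{itc(p)}v_p$. The elements of each $\TT_g$ are analytic. So a state $\phi$ is a $\KMS_\beta$ state if and only if it is $\alpha$-invariant and
\begin{equation}\label{eq:KMS}
\phi(xy)=e^{-\beta c(g)}\phi(yx)\qquad\text{for all }g\in G,\ x\in\TT_g\text{ and }y\in\TT.
\end{equation}
Invariance is automatic if $\beta\neq0$ (see \cite[Section~5.3]{BR}). For $\beta=0$ we follow \cite{BHS} in imposing it. The $\KMS_\beta$ states form a weak$^*$-compact convex set $\KMS_\beta(\TT,\alpha)$.

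\section{Toeplitz noncommutative solenoids and their KMS structure}\label{sec:statements}

Fix $N\ge2$ and $\theta=(\theta_j)_{j=0}^\infty\in\Xi_N$. The algebra $\TT^\Sol_\theta$ of \cite[Definition~6.1]{BHS} is a direct limit. By \cite[Proposition~4.2]{BHS}, its $j$th building block is universal for a unitary $u_j$ and an isometry $s_j$ such that $u_js_j=e^{2\pi i\theta_j}s_ju_j$. The connecting maps send $u_j$ to $u_{j+1}^N$ and $s_j$ to $s_{j+1}^N$.

Put $R=\Z[1/N]$ and $R_+=R\cap[0,\infty)$. Define $U_{m/N^j}=u_j^m$ for $m\in\Z$, and $V_{m/N^j}=s_j^m$ for $m\in\N$. Regard $\theta$ as the character of $R$ given by $\langle\theta,m/N^{2j}\rangle=e^{2\pi im\theta_j}$. Then $\TT^\Sol_\theta$ is universal for a unitary representation $U$ of $R$ and an isometric representation $V$ of $R_+$ such that
\[
U_nV_p=\langle\theta,pn\rangle V_pU_n.
\]
The dynamics of \cite{BHS} is given by $\alpha_t(V_p)=e^{itp}V_p$ and $\alpha_t(U_n)=U_n$. The solenoid $\Sol=\widehat R$ acts by $\lambda_\eta(V_p)=V_p$ and $\lambda_\eta(U_n)=\eta(n)U_n$; up to inversion, this is the action of \cite[Lemma~8.3]{BHS}. The quotient in which the $V_p$ are unitary is $\AA^\Sol_\theta$.

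\begin{notation}\label{not:J}
Represent each $\theta_j$ by a number in $[0,1)$, and put
\[
\kappa_j:=N^2\theta_{j+1}-\theta_j\in\{0,\dots,N^2-1\}\qquad\text{and}\qquad J_\theta:=\sum_{j=0}^\infty\kappa_jN^{2j}\in\varprojlim\Z/N^j\Z.
\]
(This $N$-adic integer also enters the computation of $K_0(\AA_\theta^\Sol)$ in \cite{LP}.) We call $J_\theta$ \emph{rational} if $QJ_\theta\in\Z$ for some integer $Q\ge1$; equivalently, if the digits $\kappa_j$ are eventually periodic. The least such $Q$ is the \emph{denominator} of $J_\theta$. In that case we regard $J_\theta$ as an element of $\Q$, and we put $t_\theta:=\theta_0+J_\theta\in\R$.
\end{notation}

We can now state our main theorem.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $\theta\in\Xi_N$.
\begin{enumerate}
\item If $J_\theta$ is not rational, then for each $\beta\ge0$ there is exactly one $\KMS_\beta$ state of $(\TT^\Sol_\theta,\alpha)$. It satisfies $\phi(V_pU_nV_{p'}^*)=\delta_{p,p'}\delta_{n,0}e^{-\beta p}$.
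\item If $J_\theta$ is rational with denominator $Q$, and $\beta>0$, then the formula
\begin{equation}\label{eq:main}
\phi_\mu(V_pU_nV_{p'}^*)=
\begin{cases}
\displaystyle e^{-\beta p}\frac{\beta}{\beta-2\pi it_\theta n}\,\hat\mu(n)&\text{if $p=p'$ and $n\in QR$,}\\[1ex]
0&\text{otherwise}
\end{cases}
\end{equation}
defines an affine homeomorphism $\mu\mapsto\phi_\mu$ of $\Prob(\widehat{QR})$ onto $\KMS_\beta(\TT^\Sol_\theta,\alpha)$. The extreme boundary is homeomorphic to $\Sol$. The action $\lambda$ is transitive on it, with stabiliser cyclic of order $Q$.
\item The sequence $\theta$ is periodic if and only if $J_\theta$ is rational and $t_\theta=0$. In that case the conclusions of~\textup{(2)} also hold for $\beta=0$, with the fraction in~\eqref{eq:main} replaced by $1$. Otherwise there is exactly one $\KMS_0$ state.
\item There are no $\KMS_\beta$ states for $\beta<0$. A $\KMS_\beta$ state factors through $\AA^\Sol_\theta$ if and only if $\beta=0$.
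\end{enumerate}
Case~\textup{(1)} occurs for Haar-almost every $\theta\in\Xi_N$.
\end{thm}

\begin{remark}
We have $Q=1$ exactly when there is a real number $t$ with $\theta_j=t/N^{2j}$ modulo $\Z$ for all $j$ (Lemma~\ref{lem:arith}). For $t>0$ this is the case treated in \cite{AaHRS}. The other cases are easy to exhibit. If $N=2$ and $\theta_j=1/3$ for all $j$, then $J_\theta=-1/3$, so the stabilisers have order $3$ and there are infinitely many $\KMS_0$ states. If $\theta_0=1/2$, and $\kappa_j$ is $1$ when $j$ is a perfect square and $0$ otherwise, then every $\theta_j$ is a nonzero rational number, but case~(1) applies.
\end{remark}

To place $\TT^\Sol_\theta$ in the setting of Section~\ref{sec:prelim}, let $\Gamma$ be a lattice-ordered abelian group with positive cone $\Gamma_+$, let $\Lambda$ be an abelian group, and let $\Theta:\Gamma\times\Lambda\to\T$ be a bicharacter. Then $\Gamma_+\oplus\Lambda$ is an LCM monoid, and
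\[
\sigma_\Theta\big((p,n),(p',n')\big):=\Theta(p',n)
\]
is a cocycle on $\Gamma\oplus\Lambda$. Writing $v_{(p,n)}=V_pU_n$ shows that $\TT_\Theta:=\TT(\Gamma_+\oplus\Lambda,\sigma_\Theta)$ is universal for a Nica-covariant isometric representation $V$ of $\Gamma_+$ and a unitary representation $U$ of $\Lambda$ with $U_nV_p=\Theta(p,n)V_pU_n$. Nica covariance is automatic when $\Gamma$ is totally ordered. So
\begin{equation}\label{eq:identify}
\TT^\Sol_\theta=\TT_\Theta\qquad\text{for }\Gamma=\Lambda=R\text{ and }\Theta(p,n)=\langle\theta,pn\rangle.
\end{equation}

We now return to an arbitrary LCM monoid $P$.

\begin{definition}\label{def:energy}
Let $\ell:G\to\R$ be a homomorphism that is nonnegative on $P$. Put $P_0=P\cap\ker\ell$ and $G_0=P_0-P_0$. A \emph{coprime family} is a finite set of pairwise coprime elements of $P\setminus P_0$. For a character $\chi\in\widehat G$ that is trivial on $P_0$, define
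\[
E(\chi):=\sup_F\sum_{f\in F}\frac{|1-\chi(f)|^2}{4\sinh^2(\ell(f)/2)}\qquad\text{and}\qquad C(\chi):=\sup_F\prod_{f\in F}\frac{|1-\chi(f)e^{-\ell(f)}|}{1-e^{-\ell(f)}},
\]
where $F$ ranges over all coprime families. We say that $\chi\in\widehat G$ has \emph{finite energy} if it is trivial on $P_0$ and $E(\chi)<\infty$.
\end{definition}

The square of each factor in the product is $1$ plus the corresponding term of the sum. Hence
\begin{equation}\label{eq:EC}
1+E(\chi)\le C(\chi)^2\le e^{E(\chi)}.
\end{equation}
By Minkowski's inequality, the characters of finite energy form a group.

\begin{thm}\label{thm:general}
Let $P\subseteq G$ be an LCM monoid, let $\sigma$ be a normalised $2$-cocycle on $G$, let $\alpha$ be the dynamics on $\TT(P,\sigma)$ given by a homomorphism $c:G\to\R$, and let $\beta\in\R$. There is a $\KMS_\beta$ state if and only if $\ell:=\beta c$ is nonnegative on $P$. Suppose that it is, and consider the group
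\[
Z_\beta:=\{z\in G_0\cap\ker c:\text{the character }\rho(z,\cdot)\text{ has finite energy}\}.
\]
\begin{enumerate}
\item There is a function $a:Z_\beta\to\C$, with $|a(z)|=C(\rho(z,\cdot))^{-1}$, such that
\begin{equation}\label{eq:general}
\phi_\mu(v_pv_q^*)=
\begin{cases}
e^{-\beta c(q)}\,\overline{\sigma(q,z)}\,a(z)\,\hat\mu(z)&\text{if }z:=p-q\in Z_\beta,\\
0&\text{otherwise}
\end{cases}
\end{equation}
defines an affine homeomorphism $\mu\mapsto\phi_\mu$ of $\Prob(\widehat{Z_\beta})$ onto $\KMS_\beta(\TT(P,\sigma),\alpha)$.
\item The gauge action is transitive on the extreme $\KMS_\beta$ states, with stabiliser $Z_\beta^\perp$.
\item A $\KMS_\beta$ state factors through $C^*(G,\sigma)$ if and only if $\beta c=0$.
\end{enumerate}
\end{thm}

\section{Characters of finite energy}\label{sec:energy}

In this section $\ell:G\to\R$ is a homomorphism that is nonnegative on $P$. Since $P^*\subseteq P_0$, each character $\chi$ that is trivial on $P_0$ gives a linear functional $m_\chi$ on $\TT_0$ such that
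\[
m_\chi(e_p)=\chi(p)e^{-\ell(p)}.
\]
We write $m$ for the functional given by the trivial character. Our aim is the following.

\begin{proposition}\label{prop:norm}
The functional $m$ extends to a state of $\overline{\TT_0}$. If $\chi$ is trivial on $P_0$, then $\|m_\chi\|=C(\chi)$, where both sides may be infinite. If $\chi$ has finite energy, then
\begin{equation}\label{eq:dominated}
|m_\chi(d)|\le C(\chi)\,m(|d|)\qquad\text{for all }d\in\TT_0.
\end{equation}
\end{proposition}

For $P=\N^k$ this is a calculation with geometric series. We reduce to that case by approximating in the seminorm $\|g\|:=\ell(g\vee(-g))$ on $G$. The group operations, the lattice operations and $\ell$ are all uniformly continuous for this seminorm. So is every character $\chi$ of finite energy. Indeed, considering one-element families gives $|1-\chi(p)|\le2E(\chi)^{1/2}\sinh(\ell(p)/2)$ for $p\in P$, and therefore
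\begin{equation}\label{eq:lipschitz}
|1-\chi(g)|\le4E(\chi)^{1/2}\sinh(\|g\|/2)\qquad\text{for all }g\in G.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $q_1,\dots,q_n\in P$ and $\varepsilon>0$. There are a coprime family $F$ and elements $k^1,\dots,k^n\in\N^F$ such that $\|q_i-k^i\cdot F\|<\varepsilon$ for all $i$.
\end{lemma}

\begin{proof}
The seminorm extends to a lattice seminorm on $(G/P^*)\otimes\Q$ that is additive on the positive cone. The Hausdorff completion is therefore a real Banach lattice whose norm is additive on the positive cone. By Kakutani's representation theorem \cite[Theorem~1.b.2]{LT}, every such Banach lattice is isometrically lattice isomorphic to some $L^1(Y,\nu)$. So there is an additive map $\iota:G\to L^1(Y,\nu)$ that preserves joins and meets and satisfies $\|\iota(g)\|_1=\|g\|$. Let $H$ be the closure of $\iota(G)$. It is a subgroup and a sublattice, and its positive cone $H_+$ is the closure of $\iota(P)$. Write $h_i=\iota(q_i)$.

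The measurable sets $A$ with $1_AH\subseteq H$ form an algebra $\mathcal B$ of sets. If $h,h'\in H_+$, then $h'\wedge lh\to1_{\{h>0\}}h'$ in $L^1$ as $l\to\infty$. So $\{h>0\}\in\mathcal B$ for every $h\in H_+$.

Let $W$ be the set of $u\in H_+$ for which there is $K\in\N$ with $h_i\le Ku$ for all $i$. This set contains $\sum_ih_i$. Choose $u\in W$ with $\|u\|_1<\inf\{\|u'\|_1:u'\in W\}+\varepsilon$, fix a corresponding $K$, and put
\[
d_i:=\bigwedge_{l=0}^K|h_i-lu|\in H_+.
\]
Pointwise we have $d_i\le u/2$. So $u-d_i\ge u/2$, and hence $u-d_i\in W$. It follows that
\[
\|d_i\|_1=\|u\|_1-\|u-d_i\|_1<\varepsilon.
\]

For $k\in\{0,\dots,K\}^n$, let $A_k$ be the set of $y\in Y$ such that, for each $i$, the least $l\in\{0,\dots,K\}$ with $|h_i(y)-lu(y)|=d_i(y)$ is $k_i$. The $A_k$ partition $Y$. They belong to $\mathcal B$ because they are Boolean combinations of the sets $\{|h_i-lu|-d_i>0\}$. So the functions $b_k:=1_{A_k}u$ lie in $H_+$ and have disjoint supports, and
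\begin{equation}\label{eq:approx}
\Big\|h_i-\sum_kk_ib_k\Big\|_1=\|d_i\|_1<\varepsilon.
\end{equation}

Choose $g_k\in P$ with $\iota(g_k)$ close to $b_k$, and put $f_k:=\big(g_k-\sum_{k'\ne k}g_{k'}\big)\vee0$. For $k\ne k'$ we have $f_k\le(g_k-g_{k'})\vee0$ and $f_{k'}\le(g_{k'}-g_k)\vee0$, so $f_k$ and $f_{k'}$ are coprime. As the $\iota(g_k)$ approach the $b_k$, each $\iota(f_k)$ approaches $\big(b_k-\sum_{k'\neq k}b_{k'}\big)\vee0=b_k$. So by~\eqref{eq:approx} we can arrange that $\|q_i-\sum_kk_if_k\|<\varepsilon$ for all $i$. Those $f_k$ that lie in $P_0$ have seminorm zero and can be discarded. The others form the required family $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:norm}]
Fix $\chi$ trivial on $P_0$. For a coprime family $F$, put $B_\chi=\prod_{f\in F}(1-\chi(f)e^{-\ell(f)})$, and define a complex measure on $\N^F$ by
\[
\nu_\chi(\{l\})=B_\chi\,\chi(l\cdot F)\,e^{-\ell(l\cdot F)}.
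\]
Then $\nu_1$ is a probability measure and $|\nu_\chi|=(|B_\chi|/B_1)\nu_1$. Summing geometric series gives $m_\chi(e_{k\cdot F})=\nu_\chi(\{l:l\ge k\})$. Since $k\mapsto k\cdot F$ preserves joins, inclusion--exclusion shows that $m_\chi$ of any Boolean combination of the projections $e_{k\cdot F}$ equals $\nu_\chi$ of the same combination of the sets $\{l:l\ge k\}$.

In particular, $m_\chi$ takes the values $\nu_\chi(\{l\})$ on the mutually orthogonal projections $\prod_{f\in F}(e_{l_ff}-e_{(l_f+1)f})$, for $l\in\N^F$. Hence $\|m_\chi\|\ge|B_\chi|/B_1$. Taking the supremum over $F$ gives $\|m_\chi\|\ge C(\chi)$.

Now suppose that $\chi$ has finite energy. For $q_1,\dots,q_n\in P$ and $S\subseteq\{1,\dots,n\}$, put
\[
d_S:=\prod_{i\in S}e_{q_i}\prod_{i\notin S}(1-e_{q_i}).
\]
We claim that $|m_\chi(d_S)|\le C(\chi)m(d_S)$. If the $q_i$ all have the form $k^i\cdot F$ for one coprime family $F$, then this follows from $|\nu_\chi|\le C(\chi)\nu_1$. In general, $m_\chi(d_S)$ is a signed sum of terms $\chi(q_T)e^{-\ell(q_T)}$, where $q_T=\bigvee_{i\in T}q_i$. By~\eqref{eq:lipschitz} it depends continuously on $(q_1,\dots,q_n)$, and so does $m(d_S)$. So Lemma~\ref{lem:approx} proves the claim.

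Every $d\in\TT_0$ is a linear combination of the mutually orthogonal projections $d_S$ for a suitable list $q_1,\dots,q_n$. So the claim gives~\eqref{eq:dominated}. Taking $\chi=1$ shows that $m$ is positive on $\TT_0$, so it extends to a state. Then~\eqref{eq:dominated} gives $\|m_\chi\|\le C(\chi)$.
\end{proof}

\section{KMS structure of twisted Toeplitz algebras}\label{sec:KMS}

In this section we prove Theorem~\ref{thm:general}. Put $\ell=\beta c$. If $\phi$ is a $\KMS_\beta$ state, then~\eqref{eq:KMS} gives $e^{-\ell(p)}=\phi(e_p)\le1$, so $\ell$ is nonnegative on $P$. We assume this from now on.

\begin{lemma}\label{lem:omega}
The state $\omega:=m\circ\Phi$ is a $\KMS_\beta$ state.
\end{lemma}

\begin{proof}
It is gauge invariant, and hence $\alpha$-invariant. To check~\eqref{eq:KMS} for $x=v_p$, it suffices to take $y=v_qv_{q'}^*$. Both sides vanish unless $q'=p+q$. In that case $xy=\sigma(p,q)e_{p+q}$ and $yx=\sigma(p,q)e_q$, so~\eqref{eq:KMS} holds. Taking adjoints gives~\eqref{eq:KMS} for $x=v_p^*$, and then it holds for products of these elements.
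\end{proof}

The next argument is adapted from \cite[Section~3]{AaHRS}.

\begin{lemma}\label{lem:vanish}
If $\phi$ is a $\KMS_\beta$ state and $\phi(v_pv_q^*)\ne0$, then $p-q\in G_0\cap\ker c$.
\end{lemma}

\begin{proof}
Invariance gives $c(p-q)=0$. By~\eqref{eq:KMS} and~\eqref{eq:relations}, there are coprime $p',q'$ with $p'-q'=p-q$ such that $y:=v_{p'}v_{q'}^*$ satisfies $\phi(y)\ne0$. For $n\in\N$, the elements $np'$ and $q'$ are coprime, so $v_{q'}e_{np'}=e_{np'+q'}v_{q'}=e_{np'}v_{q'}$. Hence $ye_{np'}=v_{p'}e_{np'}v_{q'}^*=e_{(n+1)p'}y$, and~\eqref{eq:KMS} gives $\phi(ye_{np'})=\phi(ye_{(n+1)p'})$. By induction and the Cauchy--Schwarz inequality,
\[
|\phi(y)|=|\phi(ye_{np'})|\le e^{-n\ell(p')/2}\qquad\text{for all }n.
\]
So $\ell(p')=0$. The same argument applied to $y^*$ gives $\ell(q')=0$.
\end{proof}

Let $M$ be the von Neumann algebra generated by $\TT$ in the direct sum of the GNS representations of all the $\KMS_\beta$ states. We use the same symbols for elements of $\TT$ and their images in $M$. Each $\KMS_\beta$ state extends uniquely to a normal state of $M$, and~\eqref{eq:KMS} then holds for all $y\in M$. Let $L\subseteq M$ be the abelian von Neumann algebra generated by $\TT_0$.

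\begin{lemma}\label{lem:M}
\begin{enumerate}
\item If $y\in M$ and $\phi(y^*y)=0$ for every $\KMS_\beta$ state $\phi$, then $y=0$.
\item If $\phi$ is a $\KMS_\beta$ state, $x\in M$ is central and $d\in L$, then $\phi(xd)=\phi(x)\omega(d)$.
\item The state $\omega$ is faithful on $L$, and each $d\in L$ is determined by the numbers $\omega(de_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), take $x\in\TT_g$. Then $\phi(x^*y^*yx)=e^{\ell(g)}\phi(y^*yxx^*)=0$ by the Cauchy--Schwarz inequality. So $y$ vanishes on a total subset of each GNS space. For~(2), we have $\phi(xe_p)=\phi(v_pxv_p^*)=e^{-\ell(p)}\phi(x)$, and the $e_p$ span a $\sigma$-weakly dense subspace of $L$. Taking $x=1$ shows that all $\KMS_\beta$ states agree with $\omega$ on $L$, so~(1) shows that $\omega$ is faithful on $L$. Finally, if $\omega(de_p)=0$ for all $p$, then $\omega(dd^*)=0$ by normality, and so $d=0$.
\end{proof}

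\begin{lemma}\label{lem:w}
There are unitaries $w_z\in M$, for $z\in G_0$, such that $w_z$ is the image of an element of $\TT_z$, and
\[
w_zw_{z'}=\sigma(z,z')w_{z+z'},\qquad w_zv_q=\rho(z,q)v_qw_z\qquad\text{for }z,z'\in G_0\text{ and }q\in P,
\]
and $w_zv_q=\sigma(z,q)v_{z+q}$ whenever $q$ and $z+q$ lie in $P$. Every $\KMS_\beta$ state $\phi$ satisfies
\begin{equation}\label{eq:wz}
\phi(w_ze_q)=\rho(z,q)e^{-\ell(q)}\phi(w_z)\qquad\text{for }z\in G_0\text{ and }q\in P.
\end{equation}
\end{lemma}

\begin{proof}
If $s\in P_0$, then $\phi(1-e_s)=0$ for every $\KMS_\beta$ state, so $v_s$ is unitary in $M$ by Lemma~\ref{lem:M}(1). Given $z\in G_0$, choose $s\in P_0$ with $z+s\in P_0$, and put $w_z=\sigma(z,s)v_{z+s}v_s^*$. The first relation in~\eqref{eq:relations} gives $w_zv_q=\rho(z,q)v_qw_z$. If $q$ and $z+q$ lie in $P$, then two applications of the cocycle identity give
\begin{align*}
w_zv_qv_s&=\rho(q,s)\sigma(z,s)\sigma(z+s,q)v_{z+s+q}=\sigma(q,s)\sigma(z,q+s)v_{z+s+q}\\
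&=\sigma(z,q)\sigma(z+q,s)v_{z+s+q}=\sigma(z,q)v_{z+q}v_s.
\end{align*}
Cancelling the unitary $v_s$ gives $w_zv_q=\sigma(z,q)v_{z+q}$. Now choose $q\in P_0$ such that $z'+q$ and $z+z'+q$ lie in $P_0$. Then
\[
w_zw_{z'}v_q=\sigma(z',q)\sigma(z,z'+q)v_{z+z'+q}=\sigma(z,z')w_{z+z'}v_q,
\]
and we can cancel $v_q$. Finally, $w_ze_q=\rho(z,q)v_qw_zv_q^*$, so~\eqref{eq:wz} follows from~\eqref{eq:KMS}.
\end{proof}

The next lemma produces elements of $L$ that have the same commutation relations as the $w_z$.

\begin{lemma}\label{lem:eigen}
Let $\chi$ have finite energy. The space
\[
L_\chi:=\{y\in L:yv_p=\chi(p)v_py\text{ for all }p\in P\}
\]
is spanned by a single unitary, on which $\omega$ takes a value of modulus $C(\chi)^{-1}$. An element $y\in L$ belongs to $L_\chi$ if and only if $\omega(ye_p)=\chi(p)e^{-\ell(p)}\omega(y)$ for all $p\in P$.
\end{lemma}

\begin{proof}
The image of $\TT_0$ is dense in $L^1(L,\omega)$, whose dual is $L$. So~\eqref{eq:dominated} gives $h\in L$ with $\|h\|\le C(\chi)$ and $\omega(he_p)=\chi(p)e^{-\ell(p)}$ for all $p$. Since $\|m_\chi\|=C(\chi)$, we have $\|h\|=C(\chi)$. Note that $\omega(h)=1$.

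Since $v_p^*\TT_0v_p\subseteq\TT_0$, we have $v_p^*hv_p\in L$. For $q\in P$,
\[
\omega(v_p^*hv_pe_q)=\omega(v_p^*he_{p+q}v_p)=e^{\ell(p)}\omega(he_{p+q})=\chi(p)\,\omega(he_q).
\]
So $v_p^*hv_p=\chi(p)h$ by Lemma~\ref{lem:M}(3). Multiplying on the left by $v_p$, and using that $h$ commutes with $e_p$, shows that $h\in L_\chi$. In the same way, $h^*\in L_{\bar\chi}$.

If $y\in L_\chi$, then $\omega(ye_p)=\chi(p)\omega(v_pyv_p^*)=\chi(p)e^{-\ell(p)}\omega(y)$. Any $y\in L$ satisfying this identity for all $p$ equals $\omega(y)h$, again by Lemma~\ref{lem:M}(3). This proves the last assertion, and shows that $L_\chi=\C h$. In particular $L_1=\C1$. Since $h^*h\in L_1$ and $L$ is abelian, $h/C(\chi)$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The existence statement follows from Lemma~\ref{lem:omega} and the remark preceding it. The set $Z:=Z_\beta$ is a group because $z\mapsto\rho(z,\cdot)$ is a homomorphism.

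We first construct central unitaries. For each $z\in Z$, choose a unitary $y_z\in L_{\rho(z,\cdot)}$. Since these spaces are one-dimensional and $L$ is abelian, $y_zy_{z'}=\tau(z,z')y_{z+z'}$ for a symmetric cocycle $\tau$ on $Z$. Characters of finite energy are trivial on $G_0$, so $\sigma$ is also symmetric on $Z$. Hence $\sigma\bar\tau$ is a coboundary, and after rescaling we may assume that
\begin{equation}\label{eq:y}
y_z\in L_{\rho(z,\cdot)}\text{ is unitary}\qquad\text{and}\qquad y_zy_{z'}=\sigma(z,z')y_{z+z'}.
\end{equation}
Put $a(z):=\omega(y_z)$, which has the stated modulus by Lemma~\ref{lem:eigen}. The unitary $x_z:=w_zy_z^*$ commutes with every $v_p$, and so it is central in $M$. Moreover,
\[
x_zx_{z'}=w_zx_{z'}y_z^*=w_zw_{z'}(y_zy_{z'})^*=x_{z+z'}.
\]

Let $\phi$ be a $\KMS_\beta$ state. The function $z\mapsto\phi(x_z)$ is positive definite, so there is a unique $\mu_\phi\in\Prob(\widehat Z)$ with $\hat\mu_\phi(z)=\phi(x_z)$. By Lemma~\ref{lem:M}(2),
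\begin{equation}\label{eq:mu}
\phi(w_z)=\phi(x_zy_z)=a(z)\hat\mu_\phi(z)\qquad\text{for }z\in Z.
\end{equation}
We claim that $\phi$ is given by~\eqref{eq:general} with $\mu=\mu_\phi$. Fix $p,q\in P$ and put $z=p-q$. By Lemma~\ref{lem:vanish} we may assume that $z\in G_0\cap\ker c$. Then $v_pv_q^*=\overline{\sigma(z,q)}w_ze_q$ in $M$, so~\eqref{eq:wz} gives
\[
\phi(v_pv_q^*)=e^{-\ell(q)}\overline{\sigma(q,z)}\,\phi(w_z).
\]
In view of~\eqref{eq:mu}, it remains to show that $\phi(w_z)\ne0$ implies $z\in Z$. Put $\chi=\rho(z,\cdot)$. For $s\in P_0$ we have $e_s=1$ in $M$, so~\eqref{eq:wz} gives $\chi(s)=1$. Then~\eqref{eq:wz} says that $m_\chi$ is the restriction to $\TT_0$ of the bounded functional $\phi(w_z\,\cdot\,)/\phi(w_z)$. By Proposition~\ref{prop:norm} and~\eqref{eq:EC}, $\chi$ has finite energy. So $z\in Z$, and the claim follows.

The claim shows that the affine map $\phi\mapsto\mu_\phi$ is injective. It is continuous by~\eqref{eq:mu}, because $w_z$ comes from $\TT$ and $a(z)\ne0$. Its domain is compact, so to prove~(1) it suffices to show that its range is dense. Convolving with an approximate identity of nonnegative trigonometric polynomials shows that the measures $\mu$ with $\hat\mu$ finitely supported are dense in $\Prob(\widehat Z)$. Fix such a $\mu$. Its density is the nonnegative function $\eta\mapsto\sum_z\hat\mu(z)\overline{\eta(z)}$, and so
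\[
x:=\sum_{z\in Z}\hat\mu(z)x_z^*
\]
is a positive central element of $M$. By normality, $\omega$ vanishes on $L\TT_g$ and on $\TT_gL$ for $g\ne0$. So $\omega(x_z)=0$ for $z\neq0$, and $\phi:=\omega(x\,\cdot\,)$ is a normal state with $\phi(x_z)=\hat\mu(z)$. It satisfies~\eqref{eq:KMS} because $x$ is central. It vanishes on $\TT_g$ for $g\notin Z$, and $Z\subseteq\ker c$, so it is $\alpha$-invariant. Hence $\phi$ is a $\KMS_\beta$ state with $\mu_\phi=\mu$. This proves~(1).

By~\eqref{eq:general}, composing $\phi_\mu$ with $\gamma_\chi$ translates $\mu$ by $\chi|_Z$. The extreme states correspond to point masses, and restriction maps $\widehat G$ onto $\widehat Z$ with kernel $Z^\perp$. This proves~(2).

If $\phi$ factors through $C^*(G,\sigma)$, then $e^{-\ell(p)}=\phi(e_p)=1$ for all $p$, so $\ell=0$. Conversely, if $\ell=0$, then $G_0=G$ and $w$ is a unitary $\sigma$-representation of $G$ with $w_p=v_p$ for $p\in P$. So the map $\TT\to M$ factors through $C^*(G,\sigma)$. This proves~(3).
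\end{proof}

\section{Higher rank and phase transitions}\label{sec:higher}

In finite rank, the energy condition is a continuity condition, and we can compute the function $a$.

\begin{thm}\label{thm:finite}
Let $\Gamma_1,\dots,\Gamma_k$ be nonzero subgroups of $\R$, let $\Gamma=\bigoplus_j\Gamma_j$ have the coordinatewise order, and let $\Lambda$ be an abelian group. Let $P=\Gamma_+\oplus\Lambda$, let $\sigma$ be any normalised $2$-cocycle on $\Gamma\oplus\Lambda$, and let $c(p,n)=r\cdot p$ for some $r\in\R^k$. Suppose that $\beta r_j\ge0$ for all $j$, and put $I=\{j:\beta r_j>0\}$, so that $G_0=\bigoplus_{j\notin I}\Gamma_j\oplus\Lambda$.

Then $Z_\beta$ consists of those $z\in G_0\cap\ker c$ for which $\rho(z,\cdot)$ is trivial on $G_0$ and there are real numbers $\xi_j(z)$, $j\in I$, with
\[
\rho(z,g)=e^{2\pi i\xi_j(z)g}\qquad\text{for all }g\in\Gamma_j.
\]
In~\eqref{eq:general} we may take $a(z)=b(z)\prod_{j\in I}a_j(z)$, where $b:Z_\beta\to\T$ is any function with $b(z)b(z')=\sigma(z,z')b(z+z')$, and
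\[
a_j(z)=
\begin{cases}
\dfrac{\beta r_j}{\beta r_j-2\pi i\xi_j(z)}&\text{if $\Gamma_j$ is dense in $\R$,}\\[2ex]
\dfrac{1-e^{-\beta r_j\delta}}{1-e^{(2\pi i\xi_j(z)-\beta r_j)\delta}}&\text{if $\Gamma_j=\delta\Z$ with $\delta>0$.}
\end{cases}
\]
\end{thm}

\begin{proof}
A character of finite energy is trivial on $G_0$. By~\eqref{eq:lipschitz} it is uniformly continuous on $\Gamma_j$ for $j\in I$, and so has the form $g\mapsto e^{2\pi i\xi_jg}$ there. Conversely, if $\chi$ has these properties, then there is a constant $B$ with $|1-\chi(p)|\le B\ell(p)\le2B\sinh(\ell(p)/2)$ for all $p\in P$. The members of a coprime family have disjoint nonempty supports in $\{1,\dots,k\}$, so $E(\chi)\le kB^2$. This identifies $Z_\beta$.

Let $X=\prod_{j\in I}(\overline{\Gamma_j}\cap[0,\infty))$. Let $\nu$ be the probability measure on $X$ whose density with respect to Haar measure on $\prod_{j\in I}\overline{\Gamma_j}$ is proportional to $\exp(-\beta\sum_{j\in I}r_jx_j)$. For $p\in P$, put $X_p=\{x\in X:x_j\ge p_j\text{ for all }j\in I\}$. Then $\nu(X_p)=e^{-\ell(p)}$, and the sets $X_p$ generate the Borel $\sigma$-algebra. Since $\omega$ is faithful on $L$, the map $e_p\mapsto1_{X_p}$ extends to an isomorphism $L\cong L^\infty(X,\nu)$ that carries $\omega$ to $\nu$.

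For $z\in Z_\beta$, define $k_z(x)=\exp(2\pi i\sum_{j\in I}\xi_j(z)x_j)$ on $X$. Then $k_zk_{z'}=k_{z+z'}$, and translation gives
\[
\int_{X_p}k_z\,d\nu=\rho(z,p)e^{-\ell(p)}\int_Xk_z\,d\nu.
\]
So $k_z\in L_{\rho(z,\cdot)}$ by Lemma~\ref{lem:eigen}, and the unitaries $y_z=b(z)k_z$ satisfy~\eqref{eq:y}. Hence we may take $a(z)=b(z)\int k_z\,d\nu$. This integral is $\prod_{j\in I}a_j(z)$.
\end{proof}

When $\Lambda=0$ and each $\Gamma_j=\Z$, the continuity condition is empty, and we recover the simplices found in \cite{ALRS}. When $\Lambda=0$ and the $\Gamma_j$ are subgroups of $\Q$, the algebra is a direct limit of the algebras of \cite{ALRS}. For the cocycles $\sigma_\Theta$ we obtain the following.

\begin{cor}\label{cor:higher}
Suppose that each $\Gamma_j$ is dense in $\R$, that $r\in(0,\infty)^k$, and that $\Theta:\Gamma\times\Lambda\to\T$ is a bicharacter. Let $\Lambda_\Theta$ be the group of those $n\in\Lambda$ for which there is $\xi(n)\in\R^k$ with $\Theta(p,n)=e^{2\pi i\xi(n)\cdot p}$ for all $p\in\Gamma$. For $\beta>0$, the formula
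\[
\phi_\mu(V_pU_nV_{p'}^*)=
\begin{cases}
\displaystyle e^{-\beta r\cdot p}\prod_{j=1}^k\frac{\beta r_j}{\beta r_j-2\pi i\xi_j(n)}\,\hat\mu(n)&\text{if $p=p'$ and $n\in\Lambda_\Theta$,}\\[1ex]
0&\text{otherwise}
\end{cases}
\]
defines an affine homeomorphism of $\Prob(\widehat{\Lambda_\Theta})$ onto $\KMS_\beta(\TT_\Theta,\alpha)$. The $\KMS_0$ states are parametrised by the probability measures on the dual of
\[
Z_0=\{(p,n)\in\Gamma\oplus\Lambda:r\cdot p=0,\ \Theta(p,\cdot)=1\text{ and }\Theta(\cdot,n)=1\}.
\]
\end{cor}

\begin{proof}
We have $\rho((p,n),(p',n'))=\Theta(p',n)\overline{\Theta(p,n')}$. So Theorem~\ref{thm:finite} gives the stated $Z_0$, and gives $Z_\beta=\Lambda_\Theta$ for $\beta>0$. Since $\sigma_\Theta(g,z)=1$ for all $g$ when $z\in\Lambda$, we can take $b=1$, and the cocycle disappears from~\eqref{eq:general}.
\end{proof}

\begin{remark}
The higher-rank solenoids of \cite{AaHRS} are built from diagonal $k\times k$ integer matrices $D_m$ with diagonal entries greater than $1$, nonsingular $d\times d$ integer matrices $E_m$, and real $k\times d$ matrices $\theta_m$. The connecting maps exist as soon as $D_m\theta_{m+1}E_m-\theta_m$ has integer entries. The limit is then $\TT_\Theta$, where $\Gamma=\varinjlim(\Z^k,D_m)$, $\Lambda=\varinjlim(\Z^d,E_m)$, and $\Theta(p,n)=e^{2\pi ip^T\theta_mn}$ at level $m$. So Corollary~\ref{cor:higher} applies to all of these algebras. The hypothesis $D_m\theta_{m+1}E_m=\theta_m$ of \cite{AaHRS} forces $\Lambda_\Theta=\Lambda$, and our formula then becomes that of \cite[Theorem~2.7]{AaHRS}.
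\end{remark}

For a general LCM monoid with $c\geq0$ on $P$, the group $G_0$ is the same for all $\beta>0$, and the energy of a character decreases as $\beta$ increases. So $Z_\beta$ increases with $\beta$. We now show that nothing more can be said about this dependence in general.

\begin{proposition}\label{prop:phase}
Let $\Lambda$ be a countable abelian group, and let $(\Lambda_\beta)_{\beta>0}$ be an increasing family of subgroups. There are a countable set $I$, a bicharacter $\Theta$ on $\Gamma\times\Lambda$, where $\Gamma=\bigoplus_I\Z$, and a dynamics on $\TT_\Theta$ such that $Z_\beta=\Lambda_\beta$ for every $\beta>0$.
\end{proposition}

\begin{proof}
Let $\epsilon_i$ be the generators of $\Gamma$. Suppose that $c$ vanishes on $\Lambda$ and that $c(\epsilon_i)\ge1$ for all $i$, so that $G_0=\Lambda$. We claim that $n\in\Lambda$ belongs to $Z_\beta$ if and only if
\begin{equation}\label{eq:series}
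\sum_{i\in I}|1-\Theta(\epsilon_i,n)|^2e^{-\beta c(\epsilon_i)}<\infty.
\end{equation}
Put $\chi=\Theta(\cdot,n)$. The ratio $4\sinh^2(x/2)/e^x$ is bounded above and away from zero for $x\ge\beta$. Since the $\epsilon_i$ are pairwise coprime, this shows that~\eqref{eq:series} is necessary. If $f=\sum_il_i\epsilon_i\in\Gamma_+$ and $s=\sum_il_i\geq1$, then the Cauchy--Schwarz inequality gives
\[
|1-\chi(f)|^2e^{-\beta c(f)}\le s^2e^{-\beta(s-1)}\sum_{\{i:l_i>0\}}|1-\chi(\epsilon_i)|^2e^{-\beta c(\epsilon_i)}.
\]
The factor $s^2e^{-\beta(s-1)}$ is bounded in $s$, and coprime elements have disjoint supports. So~\eqref{eq:series} is also sufficient.

If $\Lambda_\beta=\Lambda$ for all $\beta$, take $I=\varnothing$. Otherwise, list the elements of $\Lambda$ as $n_1,n_2,\dots$, and put $B(n)=\inf\{\beta:n\in\Lambda_\beta\}\in[0,\infty]$. Consider the pairs $(n,\beta)$ such that $n\notin\Lambda_\beta$ and $\beta$ is either rational or equal to $B(n)$. Let $(m_j,\beta_j)_{j\ge1}$ be a sequence in which each of these pairs occurs infinitely often. For each $j$, choose
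\begin{itemize}
\item a character $\eta_j$ of $\Lambda$ that is trivial on $\Lambda_{\beta_j}$ and satisfies $|1-\eta_j(m_j)|\ge1$;
\item a number $\delta_j\in(0,1/j)$ such that none of $B(n_1),\dots,B(n_j)$ lies in $(\beta_j,\beta_j+\delta_j)$; and
\item a number $r_j\ge1$ with $e^{-\delta_jr_j}\le2^{-j}$.
\end{itemize}
For each $j$, take $K_j=\lceil e^{\beta_jr_j}\rceil$ generators $\epsilon_i$ with $c(\epsilon_i)=r_j$ and $\Theta(\epsilon_i,\cdot)=\eta_j$. Then the series in~\eqref{eq:series} is $\sum_jK_je^{-\beta r_j}|1-\eta_j(n)|^2$.

If $n\notin\Lambda_\beta$, then $m_j=n$ and $\beta_j\ge\beta$ for infinitely many $j$. The corresponding terms are at least $1$, so the series diverges. If $n\in\Lambda_\beta$, then the $j$th term vanishes unless $n\notin\Lambda_{\beta_j}$, which forces $\beta_j\le B(n)\le\beta$ and $\beta_j<\beta$. For all but finitely many such $j$ we have $\beta_j+\delta_j\le\beta$: this follows from $\delta_j<1/j$ if $B(n)<\beta$, and from the other condition on $\delta_j$ if $B(n)=\beta$. These terms are at most $8\cdot2^{-j}$, so the series converges.
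\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

By~\eqref{eq:identify} and Corollary~\ref{cor:higher}, what remains is to compute $\Lambda_\Theta$ when $\Theta(p,n)=\langle\theta,pn\rangle$. We use Notation~\ref{not:J}.

\begin{lemma}\label{lem:arith}
Let $m\in\Z$ and $t\in\R$. Then $\langle\theta,mp\rangle=e^{2\pi itp}$ for all $p\in R$ if and only if $mJ_\theta\in\Z$ and $t=m\theta_0+mJ_\theta$.
\end{lemma}

\begin{proof}
The elements $N^{-2j}$ generate $R$. So the identity holds for all $p$ if and only if $mN^{2j}\theta_j-t\in N^{2j}\Z$ for all $j\geq0$. By induction,
\begin{equation}\label{eq:digits}
N^{2j}\theta_j=\theta_0+\sum_{i<j}\kappa_iN^{2i}.
\end{equation}
The condition for $j=0$ says that $t-m\theta_0$ is an integer. The remaining conditions say that this integer is congruent to $mJ_\theta$ modulo every $N^{2j}$, and so is equal to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
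Since $\Theta(p,nn')=\Theta(pn',n)$, the group $\Lambda_\Theta$ is an ideal of the ring $R$. It is therefore generated as an ideal by $\Lambda_\Theta\cap\Z$, which is $\{m\in\Z:mJ_\theta\in\Z\}$ by Lemma~\ref{lem:arith}. Corollary~\ref{cor:higher}, with $k=1$ and $r=1$, gives $Z_\beta=\Lambda_\Theta$ for $\beta>0$, and $Z_0=\{n\in\Lambda_\Theta:\xi(n)=0\}$.

If $J_\theta$ is not rational, then all of these groups are zero, and~(1) follows from Theorem~\ref{thm:general}.

Suppose that $J_\theta$ is rational with denominator $Q$. Then $\Lambda_\Theta=QR$. For $n=Qn'$, Lemma~\ref{lem:arith} gives $\Theta(p,n)=\langle\theta,Qn'p\rangle=e^{2\pi it_\theta np}$, so $\xi(n)=t_\theta n$. Corollary~\ref{cor:higher} now gives~\eqref{eq:main}. Since $QR\cong R$, the extreme boundary is homeomorphic to $\Sol$. The automorphism $\lambda_\eta$ translates $\mu$ by $\eta|_{QR}$, so $\lambda$ is transitive on the extreme boundary, with stabiliser $(QR)^\perp\cong\widehat{R/QR}$. If a prime $d$ divided both $Q$ and $N$, then $Q/d$ would belong to $\Lambda_\Theta\cap\Z=Q\Z$, which is impossible. So $Q$ is coprime to $N$, and $R/QR\cong\Z/Q\Z$. This proves~(2).

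We have $Z_0=QR$ if $J_\theta$ is rational and $t_\theta=0$, and $Z_0=0$ otherwise. For $\beta=0$, Theorem~\ref{thm:finite} allows us to take $a=1$. This gives the statements in~(3) about $\KMS_0$ states. If $J_\theta$ is rational and $t_\theta=0$, then $Q\theta=0$ in $\Xi_N$ by Lemma~\ref{lem:arith}. Choosing $l\geq1$ with $N^{2l}\equiv1\pmod Q$, we get $\theta_j=N^{2l}\theta_{j+l}=\theta_{j+l}$ in $\R/\Z$, so $\theta$ is periodic. Conversely, if $\theta$ has period $l$, then $(N^{2l}-1)\theta=0$. Lemma~\ref{lem:arith} with $t=0$ then shows that $J_\theta$ is rational and $t_\theta=0$. This proves~(3). Part~(4) is immediate from Theorem~\ref{thm:general}.

Finally, under Haar measure on $\Xi_N$, each $\theta_j$ is uniformly distributed in $[0,1)$. By~\eqref{eq:digits}, the residue of $J_\theta$ modulo $N^{2j}$ is $\lfloor N^{2j}\theta_j\rfloor$, so it is uniformly distributed too. Hence $J_\theta$ takes any given value with probability zero. Only countably many $N$-adic integers are rational, so case~(1) occurs almost surely.
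\end{proof}

\begin{thebibliography}{99}

\bibitem{AaHRS} Z. Afsar, A. an Huef, I. Raeburn and A. Sims, \emph{Equilibrium states on higher-rank Toeplitz noncommutative solenoids}, Ergodic Theory Dynam. Systems \textbf{40} (2020), 2881--2912. Numbering as in arXiv:1810.05323.

\bibitem{ALRS} Z. Afsar, M. Laca, J. Ramagge and C.F. Sehnem, \emph{Equilibrium on Toeplitz extensions of higher dimensional noncommutative tori}, arXiv:2108.09614.

\bibitem{ALN} Z. Afsar, N.S. Larsen and S. Neshveyev, \emph{KMS states on Nica-Toeplitz $C^*$-algebras}, Comm. Math. Phys. \textbf{378} (2020); arXiv:1807.05822.

\bibitem{BR} O. Bratteli and D.W. Robinson, \emph{Operator algebras and quantum statistical mechanics 2}, second edition, Springer, Berlin, 1997.

\bibitem{BHS} N. Brownlowe, M. Hawkins and A. Sims, \emph{The Toeplitz noncommutative solenoid and its Kubo--Martin--Schwinger states}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 105--131. Numbering as in arXiv:1608.01782.

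\bibitem{BHSc} N. Brownlowe, M. Hawkins and A. Sims, \emph{The Toeplitz noncommutative solenoid and its Kubo--Martin--Schwinger states -- Corrigendum}, Ergodic Theory Dynam. Systems, published online 17 December 2018.

\bibitem{Chr} J. Christensen, \emph{Symmetries of the KMS simplex}, Comm. Math. Phys. \textbf{364} (2018); arXiv:1710.04412.

\bibitem{Dar} M.R. Darnel, \emph{Theory of lattice-ordered groups}, Marcel Dekker, New York, 1995.

\bibitem{Kak48} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. (2) \textbf{49} (1948), 214--224.

\bibitem{LP} F. Latr\'emoli\`ere and J. Packer, \emph{Noncommutative solenoids}, New York J. Math. \textbf{24A} (2018), 155--191.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II: function spaces}, Springer, Berlin, 1979.

\bibitem{Nes} S. Neshveyev, \emph{KMS states on the $C^*$-algebras of non-principal groupoids}, J. Operator Theory \textbf{70} (2013), 513--530.

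\bibitem{Nica} A. Nica, \emph{$C^*$-algebras generated by isometries and Wiener--Hopf operators}, J. Operator Theory \textbf{27} (1992), 17--52.

\bibitem{OPT} D. Olesen, G.K. Pedersen and M. Takesaki, \emph{Ergodic actions of compact abelian groups}, J. Operator Theory \textbf{3} (1980), 237--269.

\end{thebibliography}

\end{document}
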